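\documentclass[prd,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Veff}{V_{\rm eff}}

\begin{document}

\title{Effective potential and false vacuum in lattice gauge theories at arbitrary gauge coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, with rigorous error bounds, a gauge-invariant effective potential for a lattice scalar field with small self-coupling $\lambda$ and arbitrary gauge coupling $g$, including $g=\infty$. For a fundamental scalar of $SU(N)$ in four dimensions, the Higgs minimum gets shallower as $g$ grows, but it disappears only if the bare mass satisfies $m^4<12(2N-1)\lambda$. Above this threshold it survives as a false vacuum at infinite coupling. For any compact connected gauge group and any representation without singlets, we also prove that the infinite-volume theory has a first-order transition whenever $\lambda$ is small and $\lambda\le c\,g^4\ln(1/\lambda)$. This establishes the Coleman--Weinberg mechanism on the lattice and extends it to strong gauge coupling.
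\end{abstract}

\maketitle

\section{Introduction}

A first-order phase transition in the early universe could leave a gravitational-wave signal within the reach of planned detectors \cite{LISA}. It is therefore important to know for which couplings a gauge theory has a false vacuum. At one loop, gauge fields generate a barrier in the scalar potential, as found by Coleman and Weinberg \cite{CW} and by Halperin, Lubensky and Ma \cite{HLM}. Lattice perturbation theory \cite{HH}, mean-field theory and simulations \cite{KLV,Sexton,KLRS} support a first-order transition at small self-coupling $\lambda$, and indicate that it can extend to infinite gauge coupling $g$. On the other hand, Calcagni, Frasca and Ghoshal \cite{CFG} truncated the Dyson--Schwinger hierarchy around an elliptic-function Ansatz for the vacuum and found that increasing $g$ makes the false vacuum shallower until it is lost. They concluded that a false vacuum requires $\lambda>g^2/4\pi$.

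Rigorous results have not settled the question. When the radial mode of the scalar is frozen, there are analyticity theorems \cite{OS,FS} and Gaussian scaling limits \cite{ChaH,RYZ}. For an unbounded scalar with a quadratic potential, there is a mass gap at strong coupling \cite{SZZ}. Phase structure has been analysed rigorously in the large-$n$ Higgs model \cite{BFW}, and first-order transitions are known for strongly non-linear plaquette actions \cite{vES}. The leading term of the free energy at weak coupling is known for pure $U(N)$ gauge theory \cite{Cha,Bre}. To our knowledge, neither the effective potential nor the first-order transition has been controlled for the Wilson action with a quartic potential and a fixed field content.

In this paper, we obtain both for small $\lambda$, with no Ansatz for the vacuum and no upper bound on $g$. We determine exactly when the effect proposed in \cite{CFG} takes place. We then prove that there is a first-order transition throughout a region with $\lambda<g^2/4\pi$, where the criterion of \cite{CFG} excludes a false vacuum. The tools are collected in Secs.~\ref{s2}--\ref{s4}. We compute the effective potential in Sec.~\ref{s5} (Result~\ref{r1}). In Sec.~\ref{s6} we show that it governs the infinite-volume theory (Result~\ref{r2}), find the threshold for the survival of the false vacuum (Result~\ref{r3}) and prove the existence of the transition (Result~\ref{r4}). The scope of these results is discussed in Sec.~\ref{s7}.

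The Gaussian approximation in axial gauge on small cubes follows Chatterjee \cite{Cha}. The use of chessboard estimates for entropy-driven transitions is classical \cite{KS,Biskup}. They were combined with Gaussian free energies in \cite{BCN} and with coarse-grained free energies in \cite{HJLP}. The form of Result~\ref{r2} is modelled on \cite{BC}. The additional work needed here is to make the estimates uniform, from massless to very heavy gauge bosons and from weak to infinite coupling.

\section{Reflection positivity and chessboard technique}\label{s2}

We work on a Euclidean lattice of unit spacing in dimension $d\in\{2,3,4\}$. The gauge group $G\subset U(N)$ is a compact connected Lie group of dimension $D$, with anti-Hermitian generators normalized by ${\rm Tr}\,X_a^\dagger X_b=\delta_{ab}/2$. It acts orthogonally on the scalar $\phi\in\mathbb{R}^n$ and leaves no non-zero vector invariant. Complex representations are regarded as real ones. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $d$, $G$ and the representation, and may change from line to line.

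The kinetic action of a set of sites $\Omega$ is
\be\label{S}
S_\Omega=\frac1{g^2}\sum_{p\subset\Omega}\|1-U_p\|^2+\frac12\sum_{\langle xy\rangle\subset\Omega}|U_{xy}\phi_y-\phi_x|^2,\qquad 0<g\le\infty,
\ee
where $U_p$ is the product of link variables around the plaquette $p$ and $\|\cdot\|$ is the Hilbert--Schmidt norm. Every term is non-negative. Links are integrated with the normalized Haar measure. Let $V(\phi)$ be an invariant polynomial that grows at infinity and let $z=\int d^n\phi\,e^{-V}$. On a torus $T$ of side $L$, the weight $e^{-S_T-\sum_xV(\phi_x)}$ defines the partition function $\cZ_T$ and the average $\langle\cdot\rangle$. Omitting $S_T$ gives a product measure, with average $\langle\cdot\rangle_0$.

Let $L$ be a multiple of $2b$. The torus is covered by $N_b=(L/b)^d$ blocks, which are the translates of $B=\{0,\dots,b\}^d$ by multiples of $b$. If $F$ depends on the variables in $B$, we denote by $\theta_iF$ its image in block $i$ under successive reflections in the planes $x_\mu\in b\mathbb{Z}$. Once the variables in a pair of opposite planes are fixed, the two halves of the torus are independent mirror images. Both measures are therefore reflection positive, and they obey the chessboard estimate \cite{FILS,Biskup}: for bounded $F_i\ge0$ and any set $I$ of blocks,
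\be\label{chess}
\Big\langle\prod_{i\in I}\theta_iF_i\Big\rangle\le\prod_{i\in I}\fz(F_i),\qquad \fz(F)=\Big\langle\prod_{{\rm all}\ i}\theta_iF\Big\rangle^{1/N_b}.
\ee
For an event, $\fz$ is evaluated on its indicator function.

Consider now a cube $Q_\ell$ of $\ell^d$ sites with free boundary conditions and a marked corner $o$. We define
\be\label{Zl}
Z_\ell(\phi)=\int_{\phi_o=\phi}\prod_{e}dU_e\prod_{x\ne o}d^n\phi_x\;e^{-S_{Q_\ell}-\sum_{x\in Q_\ell}V(\phi_x)},\qquad \cZ_\ell=\int d^n\phi\,Z_\ell(\phi).
\ee
Take $b=\ell+1$, so that $B$ is a copy of $Q_{\ell+2}$ and its interior is a copy of $Q_\ell$. Then
\be\label{cover}
\sum_i\theta_iS_{Q_\ell}\le S_T\le\sum_i\theta_iS_B\le2^dS_T .
\ee
The middle inequality and Eq.~\eqref{chess}, applied to the product measure and a single block, give
\be\label{low}
\langle e^{-S_T}\rangle_0^{1/N_b}\ge\langle e^{-S_B}\rangle_0=z^{-(\ell+2)^d}\cZ_{\ell+2}.
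\ee
The interiors of the blocks are independent in the product measure. Hence the outer inequalities in \eqref{cover}, together with \eqref{low}, give for the interacting measure
\be\label{zz}
\fz(\phi_o\in\mathcal{A})\le\frac{z^{(\ell+2)^d-\ell^d}}{\cZ_{\ell+2}}\int_{\mathcal A}d^n\phi\,Z_\ell(\phi),\qquad
\fz(S_B>E)\le\frac{z^{(\ell+2)^d}}{\cZ_{\ell+2}}\,e^{-E/2^d},
\ee
where $o$ is the corner of the interior of $B$.

The same inequalities give the infinite-volume limit. The numbers $a_\ell=\ln\langle e^{-S_{Q_\ell}}\rangle_0$ satisfy $a_k\le\lfloor k/\ell\rfloor^da_\ell$, and $a_\ell/\ell^d$ is bounded below by Jensen's inequality. Thus $a_\ell/\ell^d$ converges. Taking $b=L/2$ in \eqref{low}, we have $2^da_{L/2+1}\le\ln\langle e^{-S_T}\rangle_0\le a_L$. Therefore
\be\label{f}
f=\lim_{L\to\infty}L^{-d}\ln\cZ_T
\ee
exists along even $L$. The free-energy density is $-f$.

We also need the standard Peierls bound (see, e.g., \cite{Biskup}). Suppose that blocks are classified as good or bad, and that any $k$ distinct blocks are all bad with probability at most $\delta^k$. For small $\delta$, uniformly in $L$, $i$ and $j$,
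\be\label{peierls}
{\rm Prob}(\text{no path of adjacent good blocks joins $i$ to $j$})\le C\delta .
\ee
Indeed, a path can be rerouted around all clusters of touching bad blocks, unless one cluster, of size $k$ say, comes within distance $k$ of $i$ or $j$ or has $k\ge cL/b$. There are at most $C^k$ such clusters of size $k$.

\section{Axial gauge and link integrals of gauge theory}\label{s3}

In this section, $Q_\ell=\{0,\dots,\ell-1\}^d$, $o=0$ and $S=S_{Q_\ell}$. We write
\be
\gamma=\min(g,1),\qquad \chi_x=\phi_x-\phi_o,\qquad \cM_{ab}(\phi)=(X_a\phi)\cdot(X_b\phi).
\ee
The gauge-boson mass matrix is $g^2\cM(\phi)$.

The links $(x,x+\hat\mu)$ with $x_1=\dots=x_{\mu-1}=0$ form a spanning tree. A gauge transformation that is trivial at $o$ sets $U=1$ on this tree without changing the integrals \eqref{Zl}. The number of remaining links is
\be
q=(d-1)\ell^d-d\ell^{d-1}+1 .
\ee
For one such link $e=(x,x+\hat\mu)$, let $\nu<\mu$ be the first index with $x_\nu>0$ and let $e'=e-\hat\nu$. The other two sides of the plaquette between $e$ and $e'$ lie in the tree, so this plaquette contributes $g^{-2}\|U_e-U_{e'}\|^2$ to $S$. Different links $e$ give different plaquettes, and the map $e\mapsto e'$ reaches the tree in at most $d\ell$ steps. Also, every site is joined to $o$ by at most $d\ell$ tree links. Thus
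\be\label{apriori}
\|1-U_e\|\le d\ell g\sqrt S,\qquad |\chi_x|\le d\ell\sqrt{2S}.
\ee
The variables $U_eU_{e'}^{-1}$ are independent and Haar distributed, and the change from $\chi$ to its increments along the tree has unit Jacobian. Keeping only the corresponding terms of $S$, we get at fixed $\phi_o$
\be\label{tail}
\int e^{-S/2}\le\gamma^{qD}C^{\ell^d},\qquad \int_{S>E}e^{-S}\le\gamma^{qD}C^{\ell^d}e^{-E/2}.
\ee

Next, for $v\in\mathbb{R}^n$, we compute the Gaussian integral
\be\label{S2}
I(v)=\int dA\,d\chi\,e^{-S^{(2)}},\qquad S^{(2)}=\frac12\sum_{p,a}(\rd A^a)_p^2+\frac12\sum_e|(\rd\chi)_e+A_ev|^2 .
\ee
Here $A_e=A^a_eX_a$ vanishes on the tree, $\chi_o=0$ and $\rd$ is the lattice exterior derivative. The arguments leading to \eqref{apriori} and \eqref{tail} apply to $S^{(2)}$ as well. They give $|A_e|,|\chi_x|\le C\ell\sqrt{S^{(2)}}$ and the bound $C^{\ell^d}e^{-E/2}$ on the contribution of $S^{(2)}>E$.

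Let $\Pi$ be the orthogonal projection of link fields onto the complement of the gradients. Let $\tau$ be the determinant of the scalar Laplacian with the row and column $o$ removed. Integrating the second term of \eqref{S2} over $\chi$ produces
\[
(2\pi)^{n(\ell^d-1)/2}\,\tau^{-n/2}\exp\Big[-\frac12\cM_{ab}(v)\sum_e(\Pi A^a)_e(\Pi A^b)_e\Big].
\]
For each $a$, the map $(A^a,\vartheta)\mapsto A^a+\rd\vartheta$, with $\vartheta_o=0$, is a bijection onto all link fields with unit Jacobian. The map $\vartheta\mapsto\rd\vartheta$ onto the gradients has Jacobian $\tau^{1/2}$. Consequently, $A^a\mapsto\Pi A^a$ has Jacobian $\tau^{-1/2}$.

The scalar modes of the cube are $\prod_\nu\cos[k_\nu(x_\nu+\frac12)]$, with $k_\nu\in\frac\pi\ell\{0,\dots,\ell-1\}$. The link modes in direction $\mu$ are obtained by replacing the $\mu$th cosine by $\sin[k_\mu(x_\mu+1)]$, which requires $k_\mu\neq0$. In these bases, $\rd$ is exterior multiplication by the vector with components $-2\sin(k_\mu/2)$. On the range of $\Pi$, the operator $\rd^\dagger\rd$ therefore has eigenvalues $\hat k^2=\sum_\mu4\sin^2(k_\mu/2)$, $k\ne0$, with multiplicity $n_k-1$, where $n_k$ counts the non-zero components of $k$. By the matrix-tree theorem, $\tau=\ell^{-d}\prod_{k\neq0}\hat k^2$. We obtain
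\be\label{Iexact}
I(v)=(2\pi)^{[n(\ell^d-1)+qD]/2}\,\tau^{(D-n)/2}\prod_{k\ne0}\det[\hat k^2+\cM(v)]^{-(n_k-1)/2}.
\ee
The pure gauge part of this formula reproduces the constant found in \cite{Bre}.

All but $O(\ell^{d-1})$ momenta have $n_k=d$. For $y\ge0$, the function $\ln(\hat k^2+y)$ increases in each $k_\mu\in[0,\pi]$, so its Riemann sum differs from $\ell^d$ times its mean by boundary layers of size $O(\ell^{d-1}\ln(\ell+y))$. With $\int_k=\int_{[-\pi,\pi]^d}d^dk/(2\pi)^d$ and a real constant $b_0$, this yields
\be\label{I}
\ln I(v)=\ell^d[b_0-W(v)]+O\big(\ell^{d-1}\ln(\ell+|v|)\big),\qquad
W(v)=\frac{d-1}2\int_k\ln\det\left[1+\frac{\cM(v)}{\hat k^2}\right].
\ee
The function $W$ increases along rays. Since $\int_k|\ln\hat k^2|$ and $\int_k|\hat k|^{-1}$ are finite, it also satisfies
\be\label{Wprop}
W(v)=\frac{d-1}2\ln\det[1+\cM(v)]+O(1),\qquad |\nabla W|\le C .
\ee

At strong coupling we need a bound on a single link integral. Fix $\phi,\phi'$ and consider the map $\Psi(U)=(\sqrt2\,U,\,U\phi-\phi')$ from $G$ to a Euclidean space. At every $U$, its derivatives in the directions $UX_a$ have Gram matrix $1+\cM(\phi)$. The Cauchy--Binet formula gives $\det[1+\cM(\phi)]^{1/2}\le\sum_J|{\rm Jac}\,\Psi_J|$, where $\Psi_J$ runs over the projections of $\Psi$ onto $D$ coordinates. Compact matrix groups and their representations are real algebraic. Hence the number of isolated solutions of $\Psi_J(U)=y$ is bounded independently of $\phi$, $\phi'$ and $y$, because the number of components of a real variety is bounded in terms of the degrees of its equations and the number of variables \cite{Milnor}. The area formula then gives $\int dU\,|{\rm Jac}\,\Psi_J|\,e^{-|\Psi_J|^2/2}\le C$. Since $|\Psi_J|^2\le2N+|U\phi-\phi'|^2$, we conclude that
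\be\label{onelink}
\int dU\,e^{-|U\phi-\phi'|^2/2}\le C\det[1+\cM(\phi)]^{-1/2}.
\ee

\section{Choice of the effective potential}\label{s4}

The exact effective potential defined by a Legendre transform is convex, so it cannot display a false vacuum. A barrier can be seen in the probability distribution of the field in a finite region. This is the idea behind the coarse-grained free energy \cite{Langer} and the constraint effective potential \cite{OWY}. Accordingly, we define
\be\label{Veff}
\Veff(\phi)=-\frac1{\ell^d}\ln\frac{Z_\ell(\phi)}{Z_\ell(0)}.
\ee
This definition involves no gauge fixing, and $\Veff$ is invariant under $G$. The constraint acts on one site, but we will see that it fixes the rescaled modulus of the field in the whole cube.

Two facts justify this choice. Within the stated errors, the answer does not depend on $\ell$ over a wide range. Moreover, its absolute minima determine $\langle|\phi|^2\rangle$ in infinite volume, a quantity whose definition does not involve \eqref{Veff}.

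\section{Model and solutions}\label{s5}

\subsection{Action and method}

We take the action \eqref{S} with the potential
\be\label{V}
V(\phi)=\frac{m^2}2|\phi|^2+\frac\lambda4|\phi|^4=-\frac{rs}2+\frac{s^2}4,
\ee
and use the variables
\be
s=\sqrt\lambda\,|\phi|^2,\qquad r=-\frac{m^2}{\sqrt\lambda},\qquad t=\frac{\gamma^2}{\sqrt\lambda},\qquad h=\ln\frac1\lambda .
\ee
From now on we assume
\be\label{window}
0<\lambda\le\lambda_0,\qquad |r|\le h,\qquad h^3\le\ell\le\lambda^{-1/128},
\ee
where $\lambda_0$ is a sufficiently small constant, independent of $g$. We have not optimized the exponents. We set $E=\ell^{d+1}$ and $R=\ell^4$, and note that $V\ge-h^2/4$ and $0\le\ln z\le Ch^2$.

The first step is to take the potential out of the integral \eqref{Zl}. Let $s\le10h$ and define
\be
K(\phi)=\int_{\phi_o=\phi,\ S\le E}e^{-S}.
\ee
When $S\le E$, Eq.~\eqref{apriori} gives $|\chi_x|\le C\ell^{7/2}\le R$. Since $\lambda^{1/4}R\le\ell^{-28}$, the variables $s_x=\sqrt\lambda|\phi_x|^2$ obey
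\be\label{rigid}
|s_x-s|\le\ell^{-27},\qquad |V(\phi_x)-V(\phi)|\le1/\ell .
\ee
By \eqref{tail}, the region $S>E$ contributes at most $\gamma^{qD}e^{-E/2+Ch^2\ell^d}$ to $Z_\ell(\phi)$. In the next subsection we show directly that $K\ge\gamma^{qD}e^{-Ch\ell^d}$. Since $V(\phi)\le Ch^2$ and $E\ge h^3\ell^d$, the region $S>E$ is negligible and
\be\label{ZK}
\ln Z_\ell(\phi)=-\ell^dV(\phi)+\ln K(\phi)+O(\ell^{d-1}).
\ee

Larger fields are strongly suppressed. If $s>10h$ and $S\le E$, then $s_x\ge9h$ and $V(\phi_x)\ge15h^2$ at all sites. Both bounds in \eqref{tail} together give $Z_\ell(\phi)\le e^{-V(\phi)}\gamma^{qD}e^{-2h^2\ell^d}$, whence
\be\label{large}
\int_{s>10h}d^n\phi\,Z_\ell(\phi)\le\gamma^{qD}e^{-h^2\ell^d}.
\ee

\subsection{Solutions}

We now evaluate $K(\phi)$ for $s\le10h$. In this range, $\ln(\ell+|\phi|)\le Ch$ and $W(\phi)\le Ch$.

Suppose first that $g\le\ell^{-13}$. Write $U_e=e^{gA_e}$ and $v=g\phi$, and let $\cD$ be the region where $|A_e|$, $|\chi_x|$ and $|A_ev|$ are all at most $R$. For $e=\langle xy\rangle$ and $|A_e|\le R$, we have
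\be\label{lin}
U_e\phi_y-\phi_x=(U_e-1)\phi+U_e\chi_y-\chi_x,\qquad (U_e-1)\phi=[1+O(gR)]A_ev .
\ee
The error in the second formula is a matrix acting on $A_ev$. This is what makes the estimates uniform in $v$, which may be zero or very large. Equations \eqref{apriori} and \eqref{lin} show that $\cD$ contains the region $S\le E$. Similarly, it contains the region $S^{(2)}\le E$.

In $\cD$, the quantities $(U_p-1)/g$ and $U_e\phi_y-\phi_x$ differ by $O(gR^2)$ from $(\rd A)_p$ and $(\rd\chi)_e+A_ev$, which are $O(R)$. Thus
\be
S-S^{(2)}=O(\ell^dgR^3)=O(\ell^{d-1}).
\ee
The Haar measure is a constant times $g^D[1+O(gR)]d^DA$. By \eqref{I}, $I(v)\ge e^{-Ch\ell^d}$, so the tails $S>E$ and $S^{(2)}>E$ are negligible. With a real constant $b_1$, we find
\be\label{Kweak}
\ln K(\phi)=qD\ln g+\ell^d[b_1-W(g\phi)]+O(h\ell^{d-1}).
\ee

Suppose next that $g>\ell^{-13}$. Since $S$ decreases with $g$, the integral $K$ increases with $g$. Equation \eqref{Kweak} at $g=\ell^{-13}$ therefore gives
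\be
\ln K(\phi)\ge-\ell^dW(\gamma\phi)-C\ell^d\ln\ell .
\ee
For an upper bound, we drop the plaquette terms and relax $S\le E$ to $|\chi_x|\le R$. The $q$ link integrals then factorize. We have the matrix inequality
\[
1+\cM(\phi)\le1+2\cM(\phi_y)+2\cM(\chi_y)\le CR^2[1+\cM(\phi_y)],
\]
so by \eqref{onelink} each link integral is at most $CR^D\det[1+\cM(\phi)]^{-1/2}$. The terms on the tree bound the integral over $\chi$ by $C^{\ell^d}$. Using \eqref{Wprop} and $W(\phi)\ge W(\gamma\phi)$, we get the matching upper bound, so that
\be\label{Kstrong}
\ln K(\phi)=-\ell^dW(\gamma\phi)+O(\ell^d\ln\ell).
\ee
Here $qD\ln\gamma=O(\ell^d\ln\ell)$ as well. Equations \eqref{Kweak} and \eqref{Kstrong} contain the lower bound on $K$ used for \eqref{ZK}. They combine with it into
\be\label{master}
\ln Z_\ell(\phi)=qD\ln\gamma+\ell^d[b_1-V(\phi)-W(\gamma\phi)+O(\epsilon)],\qquad
\epsilon=\begin{cases}h^2/\ell,& g\le\ell^{-13},\\ \ln\ell,& g>\ell^{-13}.\end{cases}
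\ee
The derivation also applies to the cube $Q_{\ell+2}$, with the same $E$, $R$ and $\epsilon$.

For the fundamental representation of $SU(N)$, $N\ge2$, the strong-coupling error is almost independent of the field away from the origin. To see this, let $g>\ell^{-13}$ and $s\ge1/h$. Then $\phi=\rho\,\mathbf{e}$, with $\mathbf e$ a unit vector and $\rho\ge\ell^{31}$. Decompose each link outside the tree as $U=\Sigma(\omega)H$. Here $\omega=U\mathbf e\in S^{2N-1}$, the matrix $H\in SU(N-1)$ fixes $\mathbf e$, and $\Sigma$ is a smooth local section with $\Sigma(\omega)\mathbf e=\omega$ and $\Sigma(\mathbf e)=1$. The Haar measure is $d\omega\,dH$.

By \eqref{apriori} and the first formula in \eqref{lin}, $S\le E$ forces $|\omega-\mathbf e|\le R/\rho$. Parametrize $\omega$ near $\mathbf e$ by its projection $\xi/\rho$ onto the tangent space at $\mathbf e$, and let $\cD'$ be the region $|\xi_e|,|\chi_x|\le R$. It contains the region $S\le E$, and the difference between the two is negligible by \eqref{tail} and \eqref{Kstrong}. In $\cD'$,
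\begin{align}
d\omega&={\rm const}\times\rho^{-(2N-1)}[1+O(R/\rho)]\,d\xi,\nonumber\\
U_e\phi_y-\phi_x&=\xi_e+H_e\chi_y-\chi_x+O(R^2/\rho),\\
g^{-2}\|1-U_p\|^2&=g^{-2}\|1-H_p\|^2+O(g^{-2}R/\rho).\nonumber
\end{align}
Both $R^3/\rho$ and $g^{-2}R/\rho$ are at most $1/\ell$. Up to $O(\ell^{d-1})$, the action is thus a function of $(H,\xi,\chi)$ that does not depend on $\rho$, and neither does $\cD'$. Hence $\ln K+q(2N-1)\ln\rho$ is independent of $\rho$ up to $O(\ell^{d-1})$. The unbroken $SU(N-1)$ theory may be strongly coupled, but it only contributes a constant. Since $\cM$ has rank $2N-1$, we also have $W(\gamma\phi)=(d-1)(2N-1)\ln(\gamma\rho)+{\rm const}+O((\gamma\rho)^{-2})$. Therefore $\ln K+\ell^dW(\gamma\phi)$ is independent of $\rho$ up to $O(h\ell^{d-1})$. We have proved the following.

\begin{result}\label{r1}
Assume \eqref{window}. For all $g\in(0,\infty]$ and $s\le10h$,
\be\label{main}
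\Veff(\phi)=V(\phi)+\frac{d-1}2\int_k\ln\det\left[1+\frac{\gamma^2\cM(\phi)}{\hat k^2}\right]+O(\epsilon).
\ee
For the fundamental representation of $SU(N)$ and $1/h\le s\le10h$, the remainder is a $\phi$-independent constant plus $O(h/\ell)$, uniformly in $g$.
\end{result}

At weak coupling, the error vanishes as $\lambda\to0$. At fixed $g$ and $s$, the choice $\ell=\lceil h^3\rceil$ gives an error $O(\ln h)$, while the gauge term is of order $h$. In $d=4$ and for small $M^2=g^2\cM$, the gauge term reduces to
\be\label{CWlim}
W=\frac32\,{\rm Tr}M^2\int_k\frac1{\hat k^2}+\frac3{64\pi^2}{\rm Tr}\,(M^4\ln M^2)+O(M^4),
\ee
which is a mass shift followed by the Coleman--Weinberg term \cite{CW}. In the potential of \cite{CFG}, the gauge field enters only through a mass term. The full function $W$ is concave in $|\phi|^2$ along each ray and grows only logarithmically. This difference decides the fate of the false vacuum.

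\section{False vacuum}\label{s6}

\subsection{General technique}

We first relate \eqref{main} to the infinite-volume theory. In this subsection we assume $g\ge\lambda$, so that $|\ln\gamma|\le h$. Minimizing $V(\phi)+W(\gamma\phi)$ over the direction of $\phi$ gives
\be\label{u}
u_r(s)=-\frac{rs}2+\frac{s^2}4+w(ts),\qquad w(x)=\min_{|v|^2=x}W(v).
\ee
Its minimum over $s\ge0$ lies in $[-h^2/4,0]$. For a constant $C_1$ fixed below, define the set of near-minimizers
\be
\cN_r=\{s\ge0:\ u_r(s)\le\min u_r+C_1\epsilon\}.
\ee
Since $w\ge0$ and $\epsilon\le h$, we have $\cN_r\subset[0,3h]$ for small $\lambda$.

Integrate \eqref{master} for $Q_{\ell+2}$ over a ball of radius $1/\ell$ around a minimizer. By \eqref{Wprop}, the potential varies by $O(1/\ell)$ in this ball. Replacing $\ell+2$ by $\ell$ in the volume and in $q$ costs $O(h^2\ell^{d-1})$. Thus
\be\label{Zlow}
\ln\cZ_{\ell+2}\ge qD\ln\gamma+\ell^d[b_1-\min u_r-C\epsilon].
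\ee
Call $B$ bad if $s_o\notin\cN_r$ or $S_B>E$, and classify the other blocks by reflection. Inserting \eqref{large}, \eqref{master} and \eqref{Zlow} into \eqref{zz}, we get
\be
\fz(s_o\notin\cN_r)\le e^{-(C_1-C)\epsilon\ell^d}+e^{-h^2\ell^d/2},\qquad \fz(S_B>E)\le e^{-E/2^d+Ch^2\ell^d}.
\ee
We fix $C_1=C+1$. Since $\epsilon\ell^d\ge h^2\ell$, the sum of these bounds is at most $\delta=e^{-\ell}$. By \eqref{chess}, any $k$ distinct blocks are all bad with probability at most $\delta^k$.

The function $f(r)$ in \eqref{f} is convex. Wherever it is differentiable,
\be
\sigma(r)\equiv2f'(r)=\sqrt\lambda\lim_{L\to\infty}\langle|\phi_x|^2\rangle .
\ee
At such a point, $\bar s=L^{-d}\sum_xs_x$ converges to $\sigma$ in probability. This follows from the exponential Chebyshev inequality and the identity $\langle e^{yL^d\bar s/2}\rangle=\cZ_T(r+y)/\cZ_T(r)$.

Suppose that $\cN_r$ does not meet $[\sigma-1/\ell,\sigma+1/\ell]$. Call a good block low or high according to whether its $s_o$ lies below or above this interval. In a good block, $|\phi_x|$ changes by at most $\sqrt{2E}$ along each link, so $|s_x-s_o|\le\ell^{-27}$ as in \eqref{rigid}. Adjacent good blocks share sites and must therefore be of the same type. If $X$ and $Y$ are the fractions of low and high blocks, Eq.~\eqref{peierls} gives the first of the bounds
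\be\label{three}
\langle XY\rangle\le C\delta,\qquad\langle1-X-Y\rangle\le\delta,\qquad\Big\langle L^{-d}\sum_xs_x^2\Big\rangle\le Ch^2 .
\ee
The second is the bound on a single bad block. For the third, Jensen's inequality and $S_T\ge0$ give
\[
\Big\langle\sum_x\frac{s_x^2}8\Big\rangle\le L^d\ln\int d^n\phi\,e^{-V+s^2/8}-\ln\cZ_T ,
\]
and $\ln\cZ_T\ge-Ch^2L^d$ by \eqref{low} and \eqref{Zlow}.

By Markov's inequality, with probability at least $1/2$ none of the three quantities in \eqref{three} exceeds six times its bound. In that event, all but a fraction $C\delta$ of the sites lie in good blocks of a single type. If this type is high, then $\sigma\le3h$ and $\bar s\ge\sigma+1/(2\ell)$. If it is low, the other sites contribute at most $Ch\sqrt\delta$ to $\bar s$ by the Cauchy--Schwarz inequality, and $\bar s\le\sigma-1/(2\ell)$. As this holds for every $L\in2b\mathbb{N}$, it contradicts the convergence of $\bar s$ to $\sigma$. Finally, the one-sided derivatives of $f$ are limits of derivatives, and the set $\{(r,s):s\in\cN_r\}$ is closed. We arrive at the following statement.

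\begin{result}\label{r2}
Assume \eqref{window}, $|r|<h$ and $g\ge\lambda$. Each of the one-sided values $\sigma_\pm(r)=2f'(r\pm0)$ lies within $1/\ell$ of $\cN_r$.
\end{result}

\subsection{Non-perturbative results for the false vacuum}

We begin with the question raised in \cite{CFG}: what happens when $g$ grows at fixed scalar potential? Take the fundamental representation of $SU(N)$ and $r>0$. The non-zero eigenvalues of $\cM(\phi)$ are $\eta_a|\phi|^2$, where $\eta_a=1/4$ occurs $2N-2$ times and $\eta_a=(N-1)/(2N)$ occurs once. The number of massive vector polarizations is
\be
n_V=(d-1)(2N-1).
\ee
Differentiating \eqref{u}, we have
\be\label{P}
u_r'(s)=\frac12[P_t(s)-r],\qquad P_t(s)=s+(d-1)\sum_{a=1}^{2N-1}\int_k\frac1{s+\hat k^2/(\eta_at)} .
\ee
The function $P_t$ is strictly convex and tends to infinity at large $s$. Its slope tends to $-\infty$ as $s\to0$, because $\int_k\hat k^{-4}$ diverges for $d\le4$. It therefore attains its minimum $r_{\rm sp}(t)$ at a unique positive $s$. The potential has a local minimum at $s>0$, which we call the Higgs minimum, if and only if $r>r_{\rm sp}(t)$. This minimum is then the largest root of $P_t(s)=r$. Its depth, measured from the highest point between it and the origin, is
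\be\label{depth}
\Delta(r,t)=\max_{s\le s'}[u_r(s)-u_r(s')]=\frac12\int_0^\infty ds\,\max\{r-P_t(s),0\}.
\ee

Now $P_t(s)$ increases strictly with $t$, from $s$ as $t\to0$ to $s+n_V/s$ as $t\to\infty$, and $P_{at}\le aP_t$ for $a\ge1$. Hence $r_{\rm sp}$ is continuous and increases strictly from $0$ to the \emph{finite} value $\min_s(s+n_V/s)=2\sqrt{n_V}$. For the same reason, $\Delta$ decreases strictly with $t$ as long as it is positive. For $r>2\sqrt{n_V}$, an elementary integration gives its limit,
\be\label{Dinf}
\Delta(r,\infty)=\frac r4\sqrt{r^2-4n_V}-n_V\,{\rm arcosh}\frac r{2\sqrt{n_V}}>0 .
\ee

To compare the Higgs minimum with the origin, write $u_r(s)=\frac s2[\bar P_t(s)-r]$, where $\bar P_t(s)=\int_0^1dy\,P_t(ys)$. This function is also strictly convex, with slope $-\infty$ at the origin. Its minimum
\be\label{rc}
r_c(t)=\min_{s>0}\left[\frac s2+\frac{2w(ts)}s\right]>r_{\rm sp}(t)
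\ee
is attained at a unique point $s_c(t)>0$. The Higgs minimum is the true vacuum for $r>r_c(t)$ and a false vacuum for $r_{\rm sp}(t)<r<r_c(t)$. Unlike $r_{\rm sp}$, the function $r_c$ increases without bound, because $w$ is concave and unbounded.

These statements carry over to $\Veff$. By the second part of Result~\ref{r1}, differences of $\Veff$ and of $u_r$ agree up to $O(h/\ell)$ on $[1/h,10h]$. The integrand in \eqref{depth} vanishes for $s>r$, and the interval $s<1/h$ contributes at most $r/(2h)$. This proves the following.

\begin{result}\label{r3}
Take the fundamental representation of $SU(N)$, assume \eqref{window} and let $r>0$. Uniformly in $g\in(0,\infty]$,
\be
\max_{1/h\le s\le s'\le10h}[\Veff(s)-\Veff(s')]=\Delta(r,t)+O\left(\frac{1+r}{\ln(1/\lambda)}\right).
\ee
The depth $\Delta$ decreases strictly with $t=\min(g^2,1)/\sqrt\lambda$ as long as it is positive. It vanishes at a finite value of $t$, given by $r_{\rm sp}(t)=r$, if and only if
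\be\label{crit}
m^4<4(d-1)(2N-1)\,\lambda .
\ee
If $m^4>4(d-1)(2N-1)\lambda$, the Higgs minimum of $u_r$ becomes a false vacuum at large $t$, and its depth stays above the positive number \eqref{Dinf}.
\end{result}

The shallowing found in \cite{CFG} is thus a true property of the lattice theory, governed by $g^4/\lambda$. The disappearance of the minimum is not general. If only the mass shift in \eqref{CWlim} were kept, $r_{\rm sp}$ would be proportional to $t$ and the minimum would always disappear.

We now let the mass vary, and return to a general group and representation. For every $r$,
\be\label{gap}
u_r(s)-\min u_r\ge u_r(s)-\frac12[u_r(0)+u_r(2s)]=w(ts)-\frac12w(2ts)-\frac{s^2}4 .
\ee
Let $v$ minimize $W$ at $|v|^2=x$, so that $w(2x)\le W(\sqrt2v)$. As there are no invariant vectors, the largest eigenvalue of $\cM(v)$ is at least $c_2x$ for a constant $c_2>0$. Each eigenvalue contributes non-negatively to $W(v)-W(\sqrt2v)/2$. Keeping only the largest, we get
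\be
w(x)-\frac12w(2x)\ge\Gamma(x)\equiv\frac{d-1}4\int_k\ln\left(1+\frac{y^2}{1+2y}\right),\qquad y=\frac{c_2x}{\hat k^2}.
\ee
The function $\Gamma$ is increasing, and $\Gamma(x)\ge c\ln x$ for large $x$. For small $x$, restricting the integral to $\hat k^2\ge x$ gives $\Gamma(x)\ge cx^2\ln(1/x)$, since $d\le4$.

Assume that $\lambda\le c_3g^4h$, with a small constant $c_3$ to be chosen. For small $\lambda$, this implies $g\ge\lambda$ and $t\ge t_0\equiv(c_3h)^{-1/2}$. We claim that one can choose $\ell$ and $s_0\in(4/\ell,1]$ such that $[s_0,2s_0]$ is disjoint from $\cN_r$ for all $r$.

If $g\ge\lambda^{1/8}$, take $\ell=\lceil h^3\rceil$ and $s_0=1$. Then $t\ge\lambda^{-1/4}$, so the right-hand side of \eqref{gap} is at least $ch-1$ on $[1,2]$. This exceeds $C_1\epsilon=O(\ln h)$.

If $g<\lambda^{1/8}$, take $\ell=\lfloor\lambda^{-1/128}\rfloor$ and $s_0=\lambda^{1/300}$. Then $g\le\ell^{-13}$ and $\epsilon\le2h^2\lambda^{1/128}$. On $[s_0,2s_0]$ we have $\ln[1/(t_0s)]\ge h/400$, so that
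\be
\Gamma(ts)\ge\Gamma(t_0s)\ge\frac{c\,s^2}{400\,c_3}\ge s^2
\ee
once $c_3$ is small enough. The right-hand side of \eqref{gap} is then at least $\frac34\lambda^{1/150}$, which again exceeds $C_1\epsilon$. This proves the claim.

Since $u_0$ is increasing, $\cN_0\subset[0,s_0)$. For $r=h/2$, we have $u_r(h/2)\le-h^2/16+Ch$, while $u_r\ge-h/2$ on $[0,2]$. Hence $\cN_{h/2}\subset(2s_0,\infty)$. By Result~\ref{r2}, the monotone function $\sigma(r)$ passes from below the interval $(s_0+1/\ell,2s_0-1/\ell)$ to above it without taking a value inside. It must therefore jump.

For the fundamental representation of $SU(N)$, Result~\ref{r2} also locates the transition. First let $\lambda\to0$ at fixed $t$, with $\ell=\lfloor\lambda^{-1/128}\rfloor$. Then $\epsilon\to0$ and $u_r$ does not depend on $\lambda$. By compactness, every accumulation point of $(r,\sigma_\pm(r))$ at bounded $r$ consists of a value of $r$ and an absolute minimizer of $u_r$. The minimizer is $0$ for $r<r_c(t)$ and the Higgs minimum for $r>r_c(t)$. At $r=r_c(t)$, the minimizers are exactly $0$ and $s_c(t)$. By monotonicity, $\sigma$ jumps from $o(1)$ to $s_c(t)+o(1)$ at a point $r_c(t)+o(1)$.

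Next let $\lambda\to0$ at fixed $g\in(0,\infty]$, with $\ell=\lceil h^3\rceil$, so that $\epsilon/h\to0$. Put $s=\sqrt h\,\hat s$ and $r=\sqrt h\,\hat r$. By \eqref{Wprop}, $w(ts)=\frac12n_V\ln(1+ts)+O(1)$, and $\ln t=h/2+2\ln\gamma$. Hence
\be
\frac{u_r(s)}h\longrightarrow-\frac{\hat r\hat s}2+\frac{\hat s^2}4+\frac{n_V}4
\ee
uniformly on compact subsets of $\hat s>0$. Moreover, $u_r(0)=0$ and $u_r/h\ge-\hat r\hat s/2+\hat s^2/4$ everywhere. Near-minimizers can therefore accumulate only at $\hat s=0$, with value $0$, or at $\hat s=\hat r$, with value $(n_V-\hat r^2)/4$, whichever is lower. As before, $\sigma/\sqrt h$ jumps from $o(1)$ to $\sqrt{n_V}+o(1)$ at $\hat r=\sqrt{n_V}+o(1)$. We summarize these findings.

\begin{result}\label{r4}
Let $d\in\{2,3,4\}$, let $G$ be a compact connected Lie group, and let the representation contain no singlet. There are $\lambda_0,c_3>0$ such that, whenever
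\be\label{region}
0<g\le\infty,\qquad0<\lambda\le\lambda_0,\qquad\lambda\le c_3\,g^4\ln(1/\lambda),
\ee
the infinite-volume free energy is not differentiable in $m^2$ at some $m_c^2<0$, where $\langle|\phi|^2\rangle$ has a jump ${\rm disc}\langle|\phi|^2\rangle>0$. For the fundamental representation of $SU(N)$, as $\lambda\to0$ there is such a transition with
\begin{align}
m_c^2&\sim-r_c(t)\sqrt\lambda,& {\rm disc}\langle|\phi|^2\rangle&\sim\frac{s_c(t)}{\sqrt\lambda}&&\text{at fixed }t=g^2/\sqrt\lambda,\\
m_c^2&\sim-\sqrt{n_V\lambda\ln(1/\lambda)},& {\rm disc}\langle|\phi|^2\rangle&\sim\sqrt{\frac{n_V\ln(1/\lambda)}\lambda}&&\text{at fixed }g\in(0,\infty],
\end{align}
where $\sim$ means that the ratio tends to one.
\end{result}

For small $\lambda_0$, the whole region \eqref{region} satisfies $\lambda<g^2/4\pi$. It contains every fixed value of $\lambda/g^4$, however large, once $\lambda$ is small enough. There is no conflict at strong coupling with the analytic connection between the Higgs and confining regimes \cite{OS,FS}, which concerns a scalar of fixed length.

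\section{Conclusions}\label{s7}

The gauge field affects the vacuum structure in two ways, and Eq.~\eqref{main} describes both at all values of $g$. At fixed scalar potential, it lifts the Higgs minimum and makes it shallower, as proposed in \cite{CFG}. However, the free energy of the gauge bosons grows only logarithmically with their mass, so the effect on the depth saturates. For a fundamental scalar of $SU(N)$ in four dimensions, the minimum can be removed only if $m^4<12(2N-1)\lambda$. The same concave contribution also creates a barrier that the classical potential lacks. When the mass is varied, this barrier produces a first-order transition everywhere in the region \eqref{region}. A large gauge coupling is therefore not sufficient to exclude a false vacuum.

Our statements concern the lattice theory and its bare parameters, and the value of $\lambda_0$ that the proofs provide is far too small for phenomenology. In $d=4$ and at small $t$, the squared gauge-boson masses at the transition are $\eta_ats_c\le tP_t(0)=O(t^2)$, so the regime well below the cutoff is covered. The threshold \eqref{crit} and the limit at fixed $g$ involve masses at or above the cutoff, and we do not claim that they are independent of the regularization. We have not constructed a continuum limit or computed the decay rate. Since $\Veff$ is now controlled across the barrier, the next step is to derive the bounce action from the same estimates.

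\end{document}
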